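# On the complex separation of real Enriques surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** A short proof is given of Degtyarev's theorem on the existence of the Pontrjagin-Viro form, and on the complex separation, of a real Enriques surface built from a pair of real curves. The fundamental cycles of the theorem are obtained from the branching data of cyclic fourfold coverings.

## Introduction

The Pontrjagin-Viro form $\mathcal P$ is a $\mathbb Z/4$-valued quadratic function on a subgroup of the homology of the real part of a surface. It is not always defined. When it is defined for a real Enriques surface $E$, it splits each of the two halves of $E_{\mathbb R}$ into two *quarters*. This splitting generalizes the complex separation of G. Mikhalkin [Mik] and is used in the deformation classification of real Enriques surfaces (see [DK2], [DIK]).

The main theorem of A. Degtyarev's paper [De] (Theorem 6.2.5 there) concerns the surface $E$ obtained from two real curves $P$, $Q$ on a real rational surface $Z$. Informally, it says the following (see 3.2.3 for the exact statement): *the form $\mathcal P$ exists and its quarters are preserved by the deck translation if and only if all tangencies of $P$ and $Q$ are real and the pieces of $Z_{\mathbb R}$, $P/c$, and $Q/c$ can be assembled into a suitable cycle modulo 4 in $Z/c$. The coefficients of this cycle determine the quarters.* We reprove this theorem in full, together with its generalization [De, Theorem 6.3.1]. The lists in [De, §7] combine the theorem with the deformation classification, which we do not revisit.

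The original proof is homological. It passes from $\mathcal P$ to characteristic surfaces by means of the Smith exact sequences, duality in Kalinin's spectral sequence, and a formula for Kalinin's intersection pairing. It then applies the Smith sequence to a second involution, expresses the answer through $\operatorname{Sq}_1$ and $w_1$ of the Arnol'd surface, and converts a relative class modulo 2 into an absolute class modulo 4.

Here the first part is replaced by a count of intersection points, and the second by an observation on coverings. The monodromy of a tower of two double coverings acts by symmetries of a square. In our case all meridians act by rotations, and so the tower is cyclic. The angles of these rotations give the cycle modulo 4, and with it the required orientations. The proof uses none of the lemmas of [De].

### Contents

Section 1 relates the form to characteristic surfaces. Section 2 contains the argument on coverings. In Section 3 we recall the construction, then state and prove the theorem.

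### Acknowledgements

The definitions and both theorems of Section 3 are Degtyarev's. From his proof we keep the plan of looking for characteristic surfaces in a double covering branched over the Arnol'd surface, the use of the projection formula, and the treatment of imaginary tangencies. The statements in 1.2 are also essentially his (cf. [De, 3.1.3, 4.1.1, 4.1.5]).

The idea of orienting a branch surface by a cyclic fourfold covering is due to O. Viro [Vi, 2.2 and 3.2]. He assumes that $H_1$ of the intermediate double covering vanishes. This can fail in our setting, and Lemma 2.2.1 needs the vanishing only for the base. The case $u=0$ of Proposition 2.3.2 is the criterion of S. Nagami [Na] for a branched double covering to be Spin. The dihedral monodromy of a tower of two double coverings is classical.

### Notation

Chains and homology have coefficients in $\mathbb Z/2$ unless others are indicated. For a chain or class $x$ modulo 2, we regard $2x$ as a chain or class modulo 4.

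A 2-cycle $w$ in a closed oriented 4-manifold is *characteristic* if $w\circ y=y\circ y$ for all $y\in H_2$. By Wu's formula, this means that $w$ is dual to $w_2$. A characteristic surface may be empty.

A *branched double covering* is a projection $p\colon M\to N=M/\rho$, where $M$ is a closed oriented smooth 4-manifold and $\rho$ is a smooth orientation preserving involution whose fixed point set $A$ is a surface. We identify $A$ with $p(A)$. The quotient $N$ is an oriented smooth manifold, and near $A$ the map $p$ has the form $(s,z)\mapsto(s,z^2)$, with $s\in\mathbb R^2$ and $z\in\mathbb C$.

We triangulate $N$ so that $A$ is a full subcomplex and lift the triangulation to $M$. The *transfer* $p^!$ sends a simplex to the sum of its two lifts, which is zero for a simplex of $A$. It is a chain map, and in homology it is Poincaré dual to $p^*$.

## 1. The Pontrjagin-Viro form

### 1.1. Basic concepts

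Let $\operatorname{pr}\colon E\to\bar E=E/\operatorname{conj}$ be a branched double covering with $E$ connected. Let $F$ be the fixed surface, with components $F_i$, and let $\langle F_i\rangle\in H_0(F)$ be the class of a point of $F_i$. Put $\theta=1+\operatorname{conj}_*$.

We use the description by chains of the Viro homomorphism $\operatorname{bv}_2$ (see [DK1]). Call $(x,\xi)\in H_0(F)\times H_2(E)$ a *Viro pair* if there are a 0-cycle $x_0$ in $F$ and $i$-chains $y_i$ in $E$ such that

$$
\partial y_1=x_0+\theta y_0,\qquad \partial y_2=\theta y_1, \tag{1.1.1}
$$

with $x=[x_0]$ and $\xi=[\theta y_2]$. A class $x$ lies in the domain of $\operatorname{bv}_2$ if and only if it occurs in a Viro pair $(x,\xi)$, and then $\xi$ represents $\operatorname{bv}_2x$. The indeterminacy subgroup ${}^\infty\!B_2$ consists of those $\xi$ for which $(0,\xi)$ is a Viro pair.

For $\xi\in H_2(E)$ let $\wp(\xi)\in\mathbb Z/4$ be the value on $[E]$ of the Pontrjagin square of the dual class. We only need that the Pontrjagin square is natural and reduces modulo 2 to the ordinary square. By definition, the *Pontrjagin-Viro form* $\mathcal P=\wp\circ\operatorname{bv}_2$ is *well defined* if $\wp$ vanishes on ${}^\infty\!B_2$. In that case $\mathcal P(x)=\wp(\xi)$ for every Viro pair $(x,\xi)$.

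### 1.2. Characteristic surfaces in the quotient

For $y\in H_2(\bar E)$ put $y\cap F=\sum_i(y\circ F_i)\langle F_i\rangle$.

**1.2.1. Lemma.** *The Viro pairs are exactly the pairs $(y\cap F,\operatorname{pr}^!y)$ with $y\in H_2(\bar E)$.*

*Proof.* On simplicial chains one has $\operatorname{Ker}\operatorname{pr}_*=\operatorname{Im}\theta$ and $\operatorname{Ker}\theta=C_*(F)+\operatorname{Im}\theta$. Hence a chain $y_2$ extends to a solution of (1.1.1) if and only if $y=\operatorname{pr}_*y_2$ is a cycle. Every 2-cycle $y$ arises in this way, and $\theta y_2=\operatorname{pr}^!y$. It remains to show that $[x_0]=y\cap F$ for any solution.

We may add $\partial v$ to $y_1$ and $\theta v$ to $y_2$, or add a boundary to $y_2$, without changing $x_0$ or the class of $y$. Passing to smooth chains in general position, we may therefore assume that $y_1$ meets $F$ only at the points of $x_0$, arriving at each along a radius of a normal disc. Then $y_2$ is the sum of halves of these discs and a chain $y'$ whose boundary misses $F$, and we may take $y'$ transversal to $F$. Under $z\mapsto z^2$, each half-disc becomes a normal disc and contributes 1 to $y\cap F$, while each point of $y'\cap F$ contributes $2=0$. ∎

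**1.2.2. Proposition.** *The form $\mathcal P$ is well defined if and only if some union $U$ of components of $F$ is characteristic in $\bar E$. For any such $U$ and any $x\in H_0(F)$ in the domain of $\mathcal P$, the value $\mathcal P(x)$ is twice the number of points of $x$ on $U$.*

*Proof.* Since $\operatorname{pr}$ has degree 2, naturality gives
$$\wp(\operatorname{pr}^!y)=2\wp(y)=2(y\circ y).$$
By Lemma 1.2.1, the form is thus well defined if and only if $y\circ y=0$ for every $y$ orthogonal to all $[F_i]$. As the intersection form is nondegenerate, this means that the characteristic class lies in the span of the $[F_i]$. In that case $\mathcal P(y\cap F)=2(y\circ y)=2(y\circ U)$. ∎

### 1.3. Complex separation

Let $(E,\operatorname{conj})$ be a real Enriques surface, so that $F=E_{\mathbb R}$. The involution has two lifts to the covering $K3$-surface $X$. The images of their fixed point sets are the *halves* $E_{\mathbb R}^{(1)}$ and $E_{\mathbb R}^{(2)}$.

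If $F_1$ and $F_2$ lie in one half, then $\langle F_1\rangle+\langle F_2\rangle$ is in the domain of $\operatorname{bv}_2$. Indeed, points over $F_1$ and $F_2$ are fixed by the same lift $t$. Join them by an arc $\gamma$. The loop $\gamma\cup t\gamma$ bounds in $X$, and projecting to $E$ gives a solution of (1.1.1).

When $\mathcal P$ is well defined, such $F_1$ and $F_2$ are said to lie in one *quarter* (a "quoter" in [De]) if $\mathcal P(\langle F_1\rangle+\langle F_2\rangle)=0$. Proposition 1.2.2 gives the following.

**1.3.1. Corollary.** *If a union $U$ of components of $E_{\mathbb R}$ is characteristic in $\bar E$, then the quarters of $E_{\mathbb R}^{(i)}$ are $E_{\mathbb R}^{(i)}\cap U$ and $E_{\mathbb R}^{(i)}\smallsetminus U$.* ∎

## 2. Fourfold coverings

### 2.1. Meridians

Let $N$ be a closed oriented triangulated 4-manifold, $S$ its 2-skeleton, and $N^\circ=N\smallsetminus S$. Orient each triangle $\sigma$, and let $m_\sigma\subset N^\circ$ be its meridian. The *branching cycle* of a class
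$$\varphi\in H^1(N^\circ;\mathbb Z/n)=\operatorname{Hom}(H_1(N^\circ;\mathbb Z),\mathbb Z/n)$$
is $\sum\varphi(m_\sigma)\sigma$. We recall the usual criterion for the existence of cyclic branched coverings:

1. a 2-chain modulo $n$ is a boundary if and only if it is a branching cycle;
2. if $H^1(N;\mathbb Z/n)=0$, then $\varphi$ is determined by its branching cycle.

Both assertions follow from the homology sequence of the pair $(N,S)$, since duality identifies $H_3(N,S;\mathbb Z/n)$ with $H^1(N^\circ;\mathbb Z/n)$ and $H_3(N;\mathbb Z/n)$ with $H^1(N;\mathbb Z/n)$.

### 2.2. Towers of double coverings

For the rest of this section, $p\colon M\to N$ is a double covering branched over $A$, with $N$ connected and $H^1(N)=0$. An *odd chain on $A$* is a chain $a=\sum_{\sigma\subset A}\pm\sigma$ modulo 4. In other words, it is a choice of orientation for each triangle of $A$.

**2.2.1. Lemma.** *Let $x=\sum x_\sigma\sigma$ be a 2-chain modulo 2 in $N$. Then $[A]+p^!x$ is a boundary modulo 2 in $M$ if and only if $a+2x$ is a boundary modulo 4 in $N$ for some odd chain $a$ on $A$.*

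*Proof.* Neither condition depends on the coefficients $x_\sigma$ with $\sigma\subset A$, so we take them to be zero.

Suppose that $[A]+p^!x$ bounds. Then it is the branching cycle of a double covering $L\to M^\circ$. The composition $L\to M^\circ\to N^\circ$ has four sheets. Place the four points of a fiber at the vertices of a square, so that the diagonals are fibers of $L\to M^\circ$. The monodromy permutes the diagonals, and therefore $\pi_1(N^\circ)$ acts by symmetries of the square.

- If $\sigma\not\subset A$, then $m_\sigma$ lifts to the meridians of the two triangles over $\sigma$. Both triangles have coefficient $x_\sigma$. Hence $m_\sigma$ reverses both diagonals if $x_\sigma=1$, and acts trivially otherwise. It is the rotation through $x_\sigma\pi$.
- If $\sigma\subset A$, then both lifts of $m_\sigma^2$ to $M^\circ$ are meridians of $A$. Hence $m_\sigma^2$ reverses both diagonals. Thus $m_\sigma$ has order 4 and is a rotation through $\pm\pi/2$.

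The determinant of the action is a homomorphism $\pi_1(N^\circ)\to\{\pm1\}$ that is trivial on all meridians. By 2.1(2) it is trivial. So the monodromy takes values in the rotation group $\mathbb Z/4$, and its branching cycle has the form $a+2x$. By 2.1(1), this cycle bounds.

Conversely, let $a+2x$ be the branching cycle of $\varphi\in H^1(N^\circ;\mathbb Z/4)$. By 2.1(2), the reduction of $\varphi$ modulo 2 is the class of the covering $M^\circ\to N^\circ$. Hence $p^*\varphi=2\psi$ for some $\psi\in H^1(M^\circ)$. A meridian of $A$ in $M$ covers the meridian below it twice, and every other meridian covers the one below it once. The branching cycle of $\psi$ is therefore $[A]+p^!x$, and this cycle bounds. ∎

### 2.3. Invariant characteristic cycles

Fix a characteristic cycle $w$ in $N$. We include a proof of the standard projection formula.

**2.3.1. Lemma.** *The cycle $[A]+p^!w$ is characteristic in $M$.*

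*Proof.* Let $\Sigma\to M$ be a closed surface transversal to $A$. Over $\Sigma$, the differential $dp$ identifies $TM$ with $p^*TN$ away from the points of $\Sigma\cap A$. Around each of these points it is the loop $\operatorname{id}\oplus\,2z$, $|z|=\varepsilon$, which generates $\pi_1GL^+(4,\mathbb R)$. Hence the values of $w_2(M)$ and $p^*w_2(N)$ on $\Sigma$ differ by $\Sigma\circ A$. ∎

**2.3.2. Proposition.** *Let $u$ be a 2-chain modulo 2 in $N$. Then $p^!u$ is a characteristic cycle in $M$ if and only if, for some odd chain $a$ on $A$, the chain $a+2u$ is a cycle modulo 4 homologous to $2w$.*

*Proof.* By Lemma 2.3.1, the first condition says that $[A]+p^!(u+w)$ bounds. Apply Lemma 2.2.1 to $x=u+w$. ∎

## 3. Surfaces obtained via Donaldson's trick

### 3.1. The construction

We recall the setting of the theorem from [De, 6.1]. Let $Z$ be a rational surface with a real structure $c$ and $Z_{\mathbb R}\ne\varnothing$. Let $P,Q\subset Z$ be nonsingular real curves, possibly disconnected. Write $\bar Z$, $\bar P$, $\bar Q$ for the quotients by $c$.

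**3.1.1. Assumption.**

1. The classes $[P]$ and $[Q]$ are divisible by 2 in $H_2(Z;\mathbb Z)$. Thus $P_{\mathbb R}$ divides $Z_{\mathbb R}$ into two closed parts $Z^\pm$, and $Q_{\mathbb R}$ divides it into two closed parts $Z^{\pm Q}$.
2. All local intersection numbers of $P$ and $Q$ are at most 2.
3. The interiors of $Z^+$ and $Z^{+Q}$ are disjoint, so that $P_{\mathbb R}\subset Z^{-Q}$ and $Q_{\mathbb R}\subset Z^-$.
4. One has $[P]+[Q]=-2K_Z$, and the kernel of $H_2(P)\to H_2(Z)$ has dimension 1.

Let $Y\to Z$ be the double covering branched over $P$, with deck translation $\rho$. Let $c^+$ be the lift of $c$ whose real part lies over $Z^+$. The preimage $B$ of $Q$ has a node over each tangency point of $P$ and $Q$. Locally one has $B=\{z^2=s^2\}$ and $\rho(s,z)=(s,-z)$, so $\rho$ exchanges the two branches.

Blow up the nodes to obtain $Y'$, and let $B'$ be the proper transform of $B$. The curve $B'$ has no real points. On the double covering $X\to Y'$ branched over $B'$, the involution $c^+$ lifts to a free involution $\tau$. Put $E=X/\tau$, and let $\operatorname{conj}$ be induced by the deck translation of $X\to Y'$. By construction,

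$$
\bar E=Y'/c^+,\qquad E_{\mathbb R}=\operatorname{Fix}\operatorname{conj}=(B'/c^+)\sqcup Y'_{\mathbb R}.
$$

So far only (1)–(3) have been used. Under (4), $X$ is a $K3$-surface, and a change of its complex structure (Donaldson's trick) makes $(E,\operatorname{conj})$ a real Enriques surface with halves $B'/c^+$ and $Y'_{\mathbb R}$. This is the surface to which the theorem refers. The involution $\rho$ acts on $\bar E$ and preserves each half.

### 3.2. Fundamental cycles and complex separation

Let $\bar P_i$, $\bar Q_j$, and $Z_l^+$ be the connected components of $\bar P$, $\bar Q$, and $Z^+$. Let $Z_k^-$ be the pieces into which $Q_{\mathbb R}$ cuts $Z^-$.

Denote by $\tilde Q_j$ the part of $B'/c^+$ over $\bar Q_j$, and by $\tilde Z_l^+$ the part of $Y'_{\mathbb R}$ over $Z_l^+$. (In [De] they are written $\pi^{-1}(\bar Q_j)$ and $\pi^{-1}(Z^+_l)$.) Each of these closed surfaces has a dense open subset that doubly covers a connected surface, with deck translation $\rho$. Hence they are the minimal nonempty $\rho$-invariant unions of components of $E_{\mathbb R}$.

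**3.2.1. Definition.** The triple $(Z;P,Q)$ is of *type I* if $\bar P$ and $Z^-\smallsetminus Q_{\mathbb R}$ are orientable. In this case orient all $\bar P_i$ and $Z_k^-$. A *fundamental cycle* is a cycle modulo 4 in $\bar Z$ of the form

$$
\mathfrak C=\sum\lambda_i[\bar P_i]+\sum\varkappa_k^-[Z_k^-]+2\sum\mu_j[\bar Q_j]+2\sum\varkappa_l^+[Z_l^+], \tag{3.2.2}
$$

where the coefficients are integers and all $\lambda_i$ and $\varkappa_k^-$ are odd. It is *proper* if its class in $H_2(\bar Z;\mathbb Z/4)$ is twice the characteristic class.

**3.2.3. Theorem** (see [De, Theorem 6.2.5]). *Let $E$ be the real Enriques surface obtained from $(Z;P,Q)$. The following are equivalent:*

- (a) *the form $\mathcal P$ is well defined on $E$, and $\rho$ maps each quarter to itself;*
- (b) *$P$ and $Q$ have no imaginary tangency points, and $(Z;P,Q)$ is of type I and has a proper fundamental cycle.*

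*Suppose that these conditions hold, and let (3.2.2) be any proper fundamental cycle. Then $\tilde Q_a$ and $\tilde Q_b$ lie in one quarter if and only if $\mu_a\equiv\mu_b\bmod2$, and $\tilde Z_a^+$ and $\tilde Z_b^+$ lie in one quarter if and only if $\varkappa_a^+\equiv\varkappa_b^+\bmod2$.*

### 3.3. Proof of Theorem 3.2.3

For integers $\mu_j$ and $\varkappa_l^+$, let $U(\mu,\varkappa^+)$ be the union of the $\tilde Q_j$ with $\mu_j$ odd and the $\tilde Z_l^+$ with $\varkappa_l^+$ odd. These surfaces are exactly the $\rho$-invariant unions of components of $E_{\mathbb R}$.

By Proposition 1.2.2 and Corollary 1.3.1, condition (a) holds if and only if some $U(\mu,\varkappa^+)$ is characteristic in $\bar E$. For any such surface, the quarters are given by the parities of the $\mu_j$ and $\varkappa_l^+$. It therefore suffices to prove the next statement.

**3.3.1. Theorem** (see [De, Theorem 6.3.1]). *Assume only 3.1.1(1)–(3). The surface $U=U(\mu,\varkappa^+)$ is characteristic in $\bar E$ if and only if $P$ and $Q$ have no imaginary tangency points, the triple is of type I, and the $\mu_j$ and $\varkappa_l^+$ are coefficients of a proper fundamental cycle.*

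*Proof.* The exceptional curve over an imaginary tangency point embeds in $\bar E$ as a sphere $e$ with $e\circ e=1$. It meets $E_{\mathbb R}$ transversally at two points, which are exchanged by $\rho$. Hence $U\circ e=0$, and $U$ is not characteristic. So we may assume that all tangency points are real.

Then $c^+$ acts on each exceptional curve as a reflection, and the map $\bar E\to\bar Y=Y/c^+$ collapses finitely many disjoint discs. It is a homotopy equivalence and so preserves the intersection form.

The involution $\rho$ acts on $\bar Y$ with quotient $\bar Z$. Its fixed points come from the fixed points of $\rho$ and of $\rho c^+$ in $Y$. Thus $p\colon\bar Y\to\bar Z$ is a double covering branched over the *Arnol'd surface* $A=\bar P\cup Z^-$. The base $\bar Z$ is simply connected, because $Z$ is simply connected and $c$ has a fixed point.

Triangulate $\bar Z$ so that $\bar P$, $\bar Q$, and $Z^\pm$ are subcomplexes. The image of $[U]$ in $\bar Y$ is $p^!u$, where
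$$u=\sum\mu_j[\bar Q_j]+\sum\varkappa_l^+[Z_l^+].$$
By Proposition 2.3.2, $U$ is characteristic if and only if, for some odd chain $a$ on $A$, the chain $a+2u$ is a cycle modulo 4 representing twice the characteristic class of $\bar Z$.

A proper fundamental cycle with the given $\mu_j$ and $\varkappa^+_l$ is such a cycle. Conversely, let $a+2u$ be such a cycle. Then $\partial a=2\partial u$ is supported in $P_{\mathbb R}\cup Q_{\mathbb R}$. Every other edge of $A$ lies in exactly two triangles of $A$. Since $1\ne-1$ in $\mathbb Z/4$, the orientations that $a$ gives to these two triangles are coherent. Thus $a$ orients each $\bar P_i$ and each $Z_k^-$. This means that the triple is of type I and that $a+2u$ has the form (3.2.2) with all $\lambda_i,\varkappa_k^-=\pm1$. So $a+2u$ is a proper fundamental cycle. ∎

## References

[De] A. Degtyarev, *On the Pontrjagin-Viro form*, arXiv:alg-geom/9705011 (1997).

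[DIK] A. Degtyarev, I. Itenberg, V. Kharlamov, *Real Enriques surfaces*, Lecture Notes in Math. **1746**, Springer, 2000.

[DK1] A. Degtyarev, V. Kharlamov, *Halves of a real Enriques surface*, Comment. Math. Helv. **71** (1996), 628–663.

[DK2] A. Degtyarev, V. Kharlamov, *On the moduli space of real Enriques surfaces*, C. R. Acad. Sci. Paris Sér. I **324** (1997), 317–322.

[Mik] G. Mikhalkin, *The complex separation of real surfaces and extensions of Rokhlin congruence*, Invent. Math. **118** (1994), 197–222.

[Na] S. Nagami, *Existence of Spin structures on double branched covering spaces over four-manifolds*, Osaka J. Math. **37** (2000), 425–440.

[Vi] O. Viro, *Complex orientations of real algebraic surfaces*, Topology of manifolds and varieties, Adv. Soviet Math. **18** (1994), 261–284; arXiv:math/0611396.
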